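\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}\newcommand{\bbC}{\mathbb{C}}\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbF}{\mathbb{F}}\newcommand{\bbH}{\mathbb{H}}\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}\newcommand{\bbQ}{\mathbb{Q}}\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cG}{\mathcal{G}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sE}{\mathscr{E}}\newcommand{\sG}{\mathscr{G}}\newcommand{\sH}{\mathscr{H}}
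\newcommand{\frE}{\mathfrak{E}}\newcommand{\frG}{\mathfrak{G}}\newcommand{\frH}{\mathfrak{H}}
\newcommand{\frP}{\mathfrak{P}}\newcommand{\frS}{\mathfrak{S}}\newcommand{\frU}{\mathfrak{U}}
\newcommand{\frV}{\mathfrak{V}}\newcommand{\frW}{\mathfrak{W}}
\newcommand{\fra}{\mathfrak{a}}\newcommand{\frm}{\mathfrak{m}}
\newcommand{\Isoc}{\mathrm{Isoc}}\newcommand{\Rep}{\mathrm{Rep}}\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Syn}{\mathrm{Syn}}\newcommand{\mix}{\mathrm{mix}}\newcommand{\nr}{\mathrm{nr}}
\newcommand{\ru}{\mathrm{ru}}\newcommand{\ad}{\mathrm{ad}}\newcommand{\ext}{\mathrm{ext}}
\newcommand{\sat}{\mathrm{sat}}\newcommand{\gp}{\mathrm{gp}}\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HK}{\mathrm{HK}}\newcommand{\pH}{{p\mathrm{H}}}\newcommand{\syn}{\mathrm{syn}}
\newcommand{\Gr}{\mathrm{Gr}}\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tube}[1]{{]#1[}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\sheafhom}{\mathcal{H}\!om}
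\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Spwf}{Spwf}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Coker}{Coker}\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Rigidity of Hain--Zucker type]{Rigidity of Hain--Zucker type for log overconvergent $F$-isocrystals and syntomic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamada proved that the mixedness of a unipotent log overconvergent $F$-isocrystal on a strictly semistable log scheme over a finite field can be read off from one fiber.
We extend this to arbitrary log overconvergent $F$-isocrystals, on arbitrary connected fine log schemes, with arbitrary base point.
A weight filtration exists if and only if one fiber is mixed and the underlying isocrystal is an iterated extension of isocrystals without residues; the second condition cannot be omitted.
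In mixed characteristic we determine Yamada's admissible syntomic coefficients.
If the horizontal divisor is empty or the Euler characteristic is non-zero, his sufficient condition for admissibility is also necessary, and the admissible objects form a tannakian category described by one fiber.
In the remaining cases the same holds under one numerical condition.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%

By a theorem of Hain and Zucker \cite{HZ}, a good unipotent variation of mixed Hodge structures on a smooth complex variety amounts to a single mixed Hodge structure with a compatible action of the fundamental group.
Hain \cite{Ha} later allowed non-constant graded pieces by passing to relative completions.
This article concerns the $p$-adic form of this rigidity, for the coefficients of Hyodo--Kato theory.

Let us recall what is known.
Let $k$ be a finite field of characteristic $p$, $W=W(k)$, and $L=W[1/p]$.
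Chiarellotto \cite{Ch} proved an analogue of the Hain--Zucker theorem for unipotent overconvergent $F$-isocrystals on smooth varieties over $k$.
Yamada \cite[Theorem 6.13]{Ya} proved it for unipotent log overconvergent $F$-isocrystals on a strictly semistable log scheme, with a rational base point in the smooth locus.
His theorem says that such an object has a weight filtration as soon as the Frobenius eigenvalues on this one fiber are Weil numbers.

Without log structures, the non-unipotent theory is available and follows Deligne's $\ell$-adic model \cite{De}.
On smooth varieties it is due to Abe \cite{Ab}, Abe--Caro \cite{AC}, Abe--Esnault \cite{AE} and Kedlaya \cite{Ke2}, and the weights at the boundary of a curve were determined by Crew \cite{Cr}.
Singular schemes with trivial log structure can then be reached by Lazda's descent theorem \cite{La}.
With log structures a new obstruction appears.
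On a semistable curve, a non-unipotent object can be pure on one component and have no weight filtration (Remark \ref{rem: Legendre}).

Our first result identifies this obstruction exactly.
We call a log overconvergent $F$-isocrystal \emph{mixed} if it has a finite increasing filtration whose $n$-th graded piece is pure of weight $n$ at all closed points.
We call an isocrystal \emph{relatively unipotent} if it is an iterated extension of isocrystals whose residues vanish.
The latter condition does not involve Frobenius.
It holds for unipotent isocrystals, and for all iterated extensions of isocrystals coming from the underlying scheme.

\begin{theorem}[Theorem \ref{thm: main} and Corollary \ref{cor: equivalence}]\label{thm: A}
Let $Y$ be a connected fine log scheme locally of finite type over $k$, let $y$ be any closed point of $Y$, and let $(\sE,\Phi)$ be any log overconvergent $F$-isocrystal on $Y$.
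If the fiber at $y$ is mixed, then all fibers are mixed.
Moreover the following are equivalent:
\begin{enumerate}
\item[(a)] $(\sE,\Phi)$ is mixed.
\item[(b)] The fiber at $y$ is mixed, and the multiset of weights is the same at all closed points.
\item[(c)] The fiber at $y$ is mixed, and $\sE$ is relatively unipotent.
\end{enumerate}
If $y$ is $k$-rational and $\pi_1^\ru(Y,y)$ is the tannakian fundamental group of relatively unipotent isocrystals, then the fiber at $y$ gives an equivalence
\[F\Isoc^\dagger(Y)^\mix\cong\Rep_L^\mix(\varphi,\pi_1^\ru(Y,y))\]
between all mixed objects and mixed $\varphi$-modules with a compatible action of $\pi_1^\ru(Y,y)$.
\end{theorem}

For strictly semistable $Y$, Yamada tests purity only on the smooth locus away from the horizontal divisor $D$, so that weights may degenerate along $D$.
The theorem holds for this notion too, if constancy of weights and relative unipotence are required only on $Y\setminus D$ (Theorem \ref{thm: semistable}).
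His result is the special case of unipotent objects.

The proof uses the results on smooth varieties quoted above.
The main new step is a gluing theorem for subobjects on arbitrary fine log schemes (Theorem \ref{thm: gluing}).
It shows that subspaces prescribed in every fiber vary analytically on the tube of $Y$, provided that they do so on log schemes of a simple product shape.

The Hain--Zucker theorem also involves Hodge filtrations.
Their $p$-adic counterpart is carried by the (unipotent) syntomic coefficients of \cite{Ya}.
Let $\cX$ be the weak completion of a proper strictly semistable log scheme over the integers of a $p$-adic field $K$.
Assume that its generic fiber $X$ is geometrically connected, and let $D\subset X$ be the horizontal divisor.
A syntomic coefficient is \emph{admissible} if its Hodge--de Rham spectral sequence degenerates and its cohomology groups are admissible filtered $(\varphi,N)$-modules.
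Yamada showed that iterated extensions of pseudo-constant coefficients attached to admissible modules are admissible \cite[Corollary 10.10]{Ya}.
Let $\Syn^\ext(\cX)$ be the category of these extensions.
We prove the converse.

\begin{theorem}[Theorems \ref{thm: adm} and \ref{thm: HZ syn}]\label{thm: B}
For a syntomic coefficient $\frE$ on $\cX$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\frE\in\Syn^\ext(\cX)$.
\item[(b)] One fiber of $\frE$ is admissible, and the steps of the Hodge filtration are unipotent vector bundles \textup{(}for projective $X$: subbundles of degree zero\textup{)}.
\item[(c)] $\frE$ is admissible, and its generic Hodge number equals its Newton number.
\item[(d)] $\frE$ and its dual are admissible.
\end{enumerate}
If $D=\emptyset$ or $\chi(X\setminus D)\neq0$, then every admissible $\frE$ satisfies these conditions.
The category $\Syn^\ext(\cX)$ is tannakian.
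Given a rational point of $X\setminus D$, it is equivalent to the category of admissible filtered $(\varphi,N)$-modules with a compatible action of the unipotent fundamental group.
\end{theorem}

Thus for $D=\emptyset$ admissibility, although defined by cohomology, is preserved by tensor products and duals and passes to all fibers.
On the multiplicative group the numerical condition in (c) is needed, and Theorem \ref{thm: B} does not carry over to non-unipotent coefficients (Remark \ref{rem: sharp}).
Its last assertion is proved with the inductive construction of universal objects used by Vologodsky \cite{Vo} in the good reduction case; see also \cite{AIK} for semistable curves.
To our knowledge, the characterizations (b)--(d) and the converse are new.

\setcounter{tocdepth}{1}
\tableofcontents

The article has two parts.
Part \ref{part: 1} treats log schemes over a finite field.
Fibers and residues are introduced in \S\ref{sec: residues}, and the test log schemes are studied in \S\ref{sec: standard}.
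We prove the gluing theorem in \S\ref{sec: gluing} and Theorem \ref{thm: A} in \S\ref{sec: mixed}.
Part \ref{part: 2} can be read independently.
The criterion at one fiber is proved in \S\ref{sec: syn}, the cohomological criteria in \S\ref{sec: adm}, and the description by the fundamental group in \S\ref{sec: pi1}.

%%%%%%%%%%%%%%%%%
\part{Theory in positive characteristic: weight filtrations}\label{part: 1}
%%%%%%%%%%%%%%%%%

In this part $k$ is finite and $\sigma$ is the Frobenius of $W$.
We keep the conventions of \cite[\S2]{Ya}; in particular log schemes are fine, with Zariski log structures, separated and locally of finite type over $k$.
A \emph{point} of a log scheme is a closed point with the induced log structure.
An \emph{isocrystal} (resp.\ \emph{$F$-isocrystal}) on $Y$ is a log overconvergent one over $W$ with its trivial log structure.
We denote their categories by $\Isoc^\dagger(Y)$ and $F\Isoc^\dagger(Y)$, and often omit $\Phi$.

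%%%%%%%%%%%%%%%%%
\section{Fibers and residues}\label{sec: residues}
%%%%%%%%%%%%%%%%%

In this section we fix local descriptions of isocrystals and define their fibers and residues.

Call a widening $Y\hookrightarrow\cZ$ \emph{smooth} if $\cZ$ is strongly log smooth over $W$.
In this case, realization identifies isocrystals on $Y$ with vector bundles on the dagger space $\cZ_\bbQ$ having an integrable log connection which comes from a Taylor isomorphism.
These descriptions glue in the Zariski topology \cite[Corollaries 2.32 and 2.36]{Ya}.
The Taylor isomorphism lives on a relative open polydisc over $\cZ_\bbQ$ \cite[Lemma 2.10]{Ya}.
It therefore preserves every horizontal subbundle, because it does so on the formal neighborhood of the diagonal.
So horizontal subbundles, and the quotients by them, are again realizations of isocrystals.
This is what we mean by subobjects and quotients.

Let $Q$ be a fine monoid with $Q^\gp$ free, and let $\bbA_Q=\Spec W[Q]$, with monomials $t^m$.
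For $h\in\Hom(Q^\gp,\bbQ)$, let $\partial_h$ be the log derivation with $\partial_ht^m=h(m)t^m$.
Locally, any $Y$ has a strict closed immersion into some $\bbA_{Q,k}$.
To see this, replace a chart by its inverse image in a free abelian group surjecting onto its group, and adjoin units which generate the coordinate ring.
When we write $Y\subset\bbA_{Q,k}$ we mean such an immersion.
The weak completion of $\bbA_Q$ along $Y$ is a smooth widening with Frobenius lift $\phi(t^m)=t^{pm}$.
Its generic fiber is the dagger tube $\tube{Y}$, which is reduced.
We put $Y^\sat=Y\times_{\bbA_Q}\bbA_{Q^\sat}$.
The map $\nu\colon\tube{Y^\sat}\to\tube{Y}$ is finite and surjective.

\begin{definition}
Let $y$ be a point of $Y$ with residue field $k_y$, and let $L_y=W(k_y)[1/p]$.
Give $\Spwf W(k_y)$ the log structure generated by the composite of $\cN_y\to k_y$ with the Teichm\"uller map.
This is a widening of $y$ with a Frobenius lift, and it is functorial in $y$.
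The value $\eta_y(\sE)$ of an isocrystal $\sE$ on it is the \emph{fiber} of $\sE$ at $y$.
\end{definition}

The fiber of an $F$-isocrystal is a $\varphi$-module over $L_y$.
For $f\colon Y'\to Y$ we have $\eta_{y'}(f^*\sE)=\eta_{f(y')}(\sE)\otimes L_{y'}$.
If $Y\subset\bbA_{Q,k}$, then $\eta_y(\sE)$ is the fiber of the realization at the Teichm\"uller point $[y]\in\tube{Y}$.
In the situation of \cite[\S5]{Ya}, it agrees with the fiber used there, by \cite[Theorem 4.7]{Ya}.

\begin{definition}
Let $(\cE,\nabla)$ be the realization of $\sE$ on a smooth widening $\cZ$ of an open subset of $Y$, and let $z\in\cZ_\bbQ$ be a rigid point.
Let $\Lambda_z$ be the quotient of $\cN_{\cZ,\mathrm{sp}(z)}^\gp$ by the subgroup generated by the sections which do not vanish at $z$.
Composing $\nabla$ with the map $df\mapsto0$, $d\log m\mapsto m$ gives a linear map $\cE(z)\to\cE(z)\otimes\Lambda_z$.
Its contractions with homomorphisms $\Lambda_z\to\bbZ$ are commuting endomorphisms of $\cE(z)$, the \emph{residues} at $z$.

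We say that $\sE$ has \emph{nilpotent residues} (resp.\ is \emph{residue-free}) if they are nilpotent (resp.\ zero) for all $\cZ$ and $z$.
We say that $\sE$ is \emph{relatively unipotent} if it is an iterated extension of residue-free isocrystals.
We denote the category of isocrystals with nilpotent residues by $\Isoc^\dagger(Y)^\nr$.
\end{definition}

Residues are compatible with morphisms of widenings.
The product of two smooth widenings is strict over each factor, and locally a relative open polydisc \cite[Proposition 1.38]{EY}.
Hence nilpotence and vanishing of residues can be tested on one smooth widening of each member of an open covering, and are preserved by pull-back.

Let $Y\subset\bbA_{Q,k}$, and let $z\in\tube{Y}$ be a rigid point.
Consider the face $Q_z=\{m\mid t^m(z)\neq0\}$.
Choose $h\colon Q\to\bbN$ with $h^{-1}(0)=Q_z$, a basis $(m_i)$ of $Q_z^\gp$, and $h_i\in\Hom(Q^\gp,\bbQ)$ with $h_i(m_j)=\delta_{ij}$.
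Define a log derivation of the completed local ring $\widehat\cO_z$ by
\[\theta=\partial_h+\sum_i\bigl(1-t^{m_i}(z)\,t^{-m_i}\bigr)\partial_{h_i}.\]

\begin{lemma}\label{lem: formal}
Let $\cE$ be the realization of an object of $\Isoc^\dagger(Y)^\nr$.
The space of elements of $\widehat\cE_z$ killed by a power of $\nabla_\theta$ maps isomorphically onto $\cE(z)$.
The same holds, with the same $\theta$, for an object of $\Isoc^\dagger(Y^\sat)^\nr$ at a point above $z$.
\end{lemma}

\begin{proof}
In both cases the maximal ideal $\frm$ is generated by the $t^{m_i}-t^{m_i}(z)$ and the monomials $t^m$ with $h(m)>0$.
(In the second case we use that an isogeny of tori is \'etale in characteristic zero.)
Modulo $\frm^2$ these are eigenvectors of $\theta$ with positive integer eigenvalues.
On $\cE/\frm\cE$ the operator $\nabla_\theta$ is a residue, hence nilpotent.
So it is bijective on $\frm^n\cE/\frm^{n+1}\cE$ for $n\geq1$, and therefore on $\frm\widehat\cE$.
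The assertion follows.
\end{proof}

\begin{proposition}\label{prop: abelian}
The category $\Isoc^\dagger(Y)^\nr$ is a rigid abelian tensor category, and the functors $\eta_y$ are exact.
The residue-free objects and the relatively unipotent objects are stable under direct sums, subquotients, tensor products, duals and pull-backs.
\end{proposition}

\begin{proof}
A horizontal map preserves the spaces in Lemma \ref{lem: formal}, so it is given by a constant matrix over $\widehat\cO_z$.
Its kernel and image are therefore horizontal subbundles.
The remaining assertions follow from the definition of residues.
\end{proof}

%%%%%%%%%%%%%%%%%
\section{$F$-isocrystals on standard log schemes}\label{sec: standard}
%%%%%%%%%%%%%%%%%

In this section we introduce the log schemes which will serve as test objects, and describe $F$-isocrystals and their subobjects on them.

\begin{definition}\label{def: standard}
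Let $A$ be an \'etale $W[x_1,\ldots,x_n]$-algebra such that $S=\Spec A/p$ is connected.
For $0\leq a\leq n$, let $(S,\partial)$ be $S$ with the log structure given by $x_1,\ldots,x_a$.
Let $P$ be a sharp, fine and saturated monoid.
The product $T$ of $(S,\partial)$ with the log point $(\Spec k,P)$ is called a \emph{standard log scheme}.
We put $x_\partial=x_1\cdots x_a$, and let $S^\circ\subset S$ and $T^\circ\subset T$ be the loci $x_\partial\neq0$.
\end{definition}

Every point of a saturated log scheme is standard.
Denote the monomials of $\bbA_P$ by $\tau^m$, and fix $h\colon P\to\bbN$ with $h^{-1}(0)=0$.
The weak completion $\cT$ of $\Spec A\times\bbA_P$ along $T$ is a smooth widening, with the Frobenius lift $\phi(x_i)=x_i^p$, $\phi(\tau^m)=\tau^{pm}$.
Its generic fiber is the connected space $\frS\times\bbD_P$.
Here $\frS=\Sp A^\dagger_\bbQ$, and $\bbD_P$ is the union of the domains $\bbD_P(\epsilon)=\{|\tau^m|\leq\epsilon^{h(m)}\}$ for $\epsilon<1$.
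All radii are taken in $p^\bbQ$.

\begin{lemma}\label{lem: alteration}
Let $Y\subset\bbA_{Q,k}$ with $Q$ saturated, and let $Z\subset Y$ be an integral closed subscheme.
There are a projective alteration $\widetilde Z\to Z$ and a finite covering of $\widetilde Z$ by non-empty open subsets $S_\lambda$, such that each $S_\lambda\to Y$ underlies a morphism $f_\lambda\colon T_\lambda\to Y$ from a standard log scheme.
\end{lemma}

\begin{proof}
Let $Q_0$ be the face of those $m$ for which $t^m$ is not identically zero on $Z$.
Put $P=Q/Q_0$, and write $\bar m$ for the class of $m$.
As $Q$ is saturated, $P^\gp$ is free, so there is a retraction $r\colon Q^\gp\to Q_0^\gp$.

By \cite[Theorem 4.1]{dJ} we can take $\widetilde Z$ smooth, with a strict normal crossing divisor containing the zeros of all $t^m$ with $m\in Q_0$.
Cover $\widetilde Z$ by open subsets $S$ as in Definition \ref{def: standard}, such that $x_1,\ldots,x_a$ cut out the components of this divisor which meet $S$.
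After localizing $A$ without changing $S$, there are homomorphisms $\beta\colon Q_0^\gp\to A^\times$ and $v\colon Q_0^\gp\to\bbZ^a$ with $t^m=\beta(m)x^{v(m)}$ on $S$ for $m\in Q_0$.
For a large integer $c$, the exponents of $x$ in
\begin{equation}\label{eq: chart map}
t^m\longmapsto\beta(rm)\,x^{v(rm)}\,x_\partial^{c\,h(\bar m)}\,\tau^{\bar m}
\end{equation}
are non-negative for a finite set of generators $m$ of $Q$.
So \eqref{eq: chart map} is a homomorphism $Q\to\cN_T$ lifting $Q\to\cO_S$, and it defines $T\to Y$.
\end{proof}

\begin{corollary}\label{cor: chain}
Let $Y$ be connected.
A function on the points of $Y$ which is constant on the image of every morphism from a standard log scheme is constant.
\end{corollary}

\begin{proof}
It suffices to show that the function is locally constant, so let $Y\subset\bbA_{Q,k}$.
Any two of the $S_\lambda$ in Lemma \ref{lem: alteration} meet.
Hence the function is constant on the image of each irreducible component of $Y^\sat$.
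These finitely many closed sets cover $Y$.
\end{proof}

The next proposition is a variant of the unipotence theorems on polydiscs in \cite[\S3]{Ke1} and \cite{Ka}.
In the presence of Frobenius it has a short proof by Dwork's method.

\begin{proposition}\label{prop: structure}
Let $\cE$ be the realization on $\cT$ of an $F$-isocrystal $\sE$ on a standard log scheme $T$, and let $E_0=\cE|_{\frS\times\{0\}}$.
There is a functorial isomorphism $\cE\cong\pr^*E_0$ under which
\[\Phi=\pr^*\Phi_0,\qquad\nabla=\pr^*\nabla_0+N.\]
Here $(E_0,\nabla_0,\Phi_0)$ is an $F$-isocrystal on $(S,\partial)$, and $N\colon E_0\to E_0\otimes P^\gp$ is a horizontal linear map, where $m\in P^\gp$ stands for $d\log\tau^m$.
The components of $N$ are commuting and nilpotent, and $N\varphi=p\varphi N$.
Sub-$F$-isocrystals of $\sE$ correspond to $N$-stable sub-$F$-isocrystals of $E_0$.
\end{proposition}

\begin{proof}
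Put $\vartheta=\nabla_{\partial_h}$, and let $N_h$ be the endomorphism of $E_0$ which it induces.
We have $\vartheta\varphi=p\varphi\vartheta$.
So the coefficients $c_i$ ($i\geq1$) of the characteristic polynomial of $N_h$ satisfy $c_i=p^i\phi(c_i)$.
As $\phi$ preserves the $p$-adically separated ring $A^\dagger$, they vanish, and $N_h$ is nilpotent.
This argument applies to every $h\in\Hom(P^\gp,\bbZ)$.

The bundle $\cE$ and its connection are defined on $\Sp B\times\bbD_P(\epsilon)$ for some strict affinoid neighborhood $\Sp B$ of $\frS$.
Lifting the identity of $E_0$ and decreasing $\epsilon$, we identify $\cE$ with $\pr^*E_0$ as a module.
Then $\vartheta=\partial_h+N_h+\sum_{j\geq1}C_j$, where $C_j\in\End(E_0)\otimes_BB[P]$ has $h$-degree $j$.
A series $X=\sum_{j\geq0}X_j$ with $X_0=1$ satisfies $\vartheta X=X(\partial_h+N_h)$ if and only if
\[(j+\ad\, N_h)X_j=-\sum_{i=1}^jC_iX_{j-i}\qquad(j\geq1).\]
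Let $e$ be the rank of $E_0$.
For the Gauss norms there is $c\geq1$ with $\|C_j\|\leq c^j$ and $\|(j+\ad\, N_h)^{-1}\|\leq c|j|^{-2e}$.
By induction $\|X_j\|\leq c^{2j}|j!|^{-2e}\leq(cp^e)^{2j}$.
Hence $X$ converges and is invertible for small $\epsilon$.
Since $j+N_h$ is invertible for $j\geq1$, we obtain for small $\epsilon$ the following statement:
the sections of $\cE$ on $\frS\times\bbD_P(\epsilon)$ killed by a power of $\vartheta$ form a module $E'$ which maps isomorphically onto $E_0$, and $\pr^*E'=\cE$.

If this holds for $\epsilon$, then it holds for $\epsilon^{1/p}$ with the module $\Phi(\phi^*E')$, because $\vartheta\varphi=p\varphi\vartheta$.
So it holds on all of $\frS\times\bbD_P$, and $E'$ is stable under $\varphi$.
The components of $\nabla$ in the coordinates $x,\tau$ commute with $\vartheta$, so they preserve $E'$.
This gives the formulas.
A Taylor isomorphism for $\nabla_0$ is obtained by restricting that of $\nabla$ to the locus where the two copies of $\tau$ vanish and have ratio $1$.
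The last assertion follows from functoriality.
\end{proof}

\begin{corollary}\label{cor: faithful}
Let $Y$ be a log scheme.
\begin{enumerate}
\item Every $F$-isocrystal on $Y$ has nilpotent residues.
It is residue-free if $N=0$ for its pull-back to every zero-dimensional standard log scheme.
\item If $Y$ is connected, then each $\eta_y$ is faithful on $\Isoc^\dagger(Y)^\nr$.
In particular, two subobjects with the same fiber at one point are equal.
\end{enumerate}
\end{corollary}

\begin{proof}
Locally let $Y\subset\bbA_{Q,k}$.
The rank and the residues at a rigid point of $\tube{Y}$ can be computed at a point of $\tube{Y^\sat}$ above it.
That point lies in the tube of a point $y'$ of $Y^\sat$, which is a standard log scheme.
We may replace this tube by the generic fiber of the widening $\cT$ of $y'$.
There, for an $F$-isocrystal, all residues are components of $N$.
This proves (1).

Since $\cT_\bbQ$ is connected, the same reasoning shows that the rank of any isocrystal on $\tube{y}$ is $\dim\eta_y$.
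By Corollary \ref{cor: chain} this number does not depend on $y$.
So the exact functor $\eta_y$ kills no non-zero object, which proves (2).
\end{proof}

For convergent log isocrystals, compare the following with \cite[\S6]{Ke1}.
Here we also have to keep overconvergence at the boundary of $S$.

\begin{proposition}\label{prop: extension}
Let $\sE$ be an $F$-isocrystal on a standard log scheme $T$.
Every sub-$F$-isocrystal of $\sE|_{T^\circ}$ extends to a sub-$F$-isocrystal of $\sE$.
\end{proposition}

\begin{proof}
We add one divisor at a time, so assume that the subobject is given on $x_1\neq0$.
By Proposition \ref{prop: structure} it corresponds to a subbundle $G$ of $E_0$ over $A[1/x_1]^\dagger_\bbQ$.
It suffices to extend $G$ to a subbundle on $\frS$.
Indeed, stability under $\nabla_0$, $N$ and $\Phi_0$ then follows from the injectivity of $A^\dagger\to A[1/x_1]^\dagger$.

For some $\alpha<1$, $G$ is a horizontal subbundle on $\{|x_1|\geq\alpha\}\subset\frS$.
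Fix $\alpha'$ with $\alpha<\alpha'<1$, and let $I$ be the annulus $\alpha\leq|x_1|\leq\alpha'$.
A connected component $S_1$ of $\{x_1=0\}$, with the log structure induced from $(S,\partial)$, is standard with monoid $\bbN$.
Its tube in $\frS$ is $\frS_1\times\bbD_\bbN$, by the strong fibration theorem (\cite[\S1.3]{Be}, \cite[Proposition 1.38]{EY}).
By Proposition \ref{prop: structure}, on this tube $E_0=\pr^*E_1$, and $x_1\partial/\partial x_1$ acts as $x_1\partial/\partial x_1+N_1$ with $N_1$ nilpotent.
This description and $G$ are both defined on $\Sp B\times I$ for some strict affinoid neighborhood $\Sp B$ of $\frS_1$.

Restrict to $\{b\}\times I$ for a rigid point $b$ of $\Sp B$, and let $g=\rk G$.
The connection $\bigwedge^gE_0$ is an iterated extension of trivial ones.
So $\bigwedge^gG$ has a non-zero horizontal map to $(\cO,d)$, which must be an isomorphism.
Thus $\bigwedge^gG$ is generated by a horizontal section $\sum_je_jx_1^j$.
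We have $(j+N_1)e_j=0$, so this section is constant.
Hence $G$ is constant on $\{b\}\times I$.

Let $G_1\subset E_1$ be the $B$-submodule generated by the Laurent coefficients of all sections of $G$.
Its image in each fiber $E_1(b)$ is the constant subspace just found, of dimension $g$.
Since $B$ is reduced, $G_1$ is a subbundle and $G=\pr^*G_1$ on $\Sp B\times I$.
We now glue $G$ on $|x_1|\geq\alpha$ with $\pr^*G_1$ on $|x_1|\leq\alpha'$.
\end{proof}

%%%%%%%%%%%%%%%%%
\section{Gluing of subobjects}\label{sec: gluing}
%%%%%%%%%%%%%%%%%

In this section we prove that subobjects can be constructed after pull-back to standard log schemes.
The use of analytic tubes for descent of non-logarithmic isocrystals can be found in \cite{La,LS}.
The valuative argument in Step 3 below is of the kind introduced by Temkin \cite{Te}.

\begin{theorem}\label{thm: gluing}
Let $\sE$ be an $F$-isocrystal on a log scheme $Y$, and let a subspace $H_y\subset\eta_y(\sE)$ be given for each point $y$.
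Assume that for every morphism $f\colon T\to Y$ from a standard log scheme, the spaces $H_{f(s)}\otimes L_s$ are the fibers of a sub-$F$-isocrystal of $f^*\sE$.
Then the $H_y$ are the fibers of a unique sub-$F$-isocrystal of $\sE$.
\end{theorem}

\begin{proof}
Uniqueness follows from Corollary \ref{cor: faithful}.
So the problem is local, and we may assume $Y\subset\bbA_{Q,k}$.
Let $\cE$ be the realization of $\sE$ on $\tube{Y}$.
In Steps 1--4 we assume that $Q$ is saturated.

\emph{Step 1: reduction to germs.}
Each point $y$ is standard, so $H_y$ is the fiber of a sub-$F$-isocrystal of $\sE|_y$.
Its realization is a subbundle of $\cE$ on $\tube{y}$.
For a rigid point $z\in\tube{y}$, let $\gamma(z)\subset\cE(z)$ be the fiber of this subbundle.
It is enough to find a subbundle of $\cE$ on $\tube{Y}$ with fibers $\gamma(z)$, because stability under $\nabla$ and $\Phi$ can be checked on the tubes $\tube{y}$.

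Regard $\tube{Y}$ as a subset of the Berkovich analytification of $\bbA_{Q,L}$.
It is an increasing union of affinoid domains, and bundles on the corresponding dagger affinoids are germs of bundles along these compact sets.
We will use the following remark twice.
\begin{enumerate}
\item[$(*)$] Let $\frW$ be a strictly affinoid domain in a reduced good analytic space $\frV$, and let $\xi\in\frW$.
Two subbundles of a bundle on $\frV$ which have the same fibers at the rigid points of $\frW$ agree on a neighborhood of $\xi$ in $\frV$.
\end{enumerate}
This holds because $\frW$ is reduced and $\cO_{\frV,\xi}\to\cO_{\frW,\xi}$ is faithfully flat.
By $(*)$, germs of subbundles with fibers $\gamma$ are unique, so they glue.
It therefore suffices to fix a Berkovich point $\xi\in\tube{Y}$, and to find on an open neighborhood $\frV$ of $\xi$ in the ambient space a subbundle with fiber $\gamma(z)$ at all rigid points $z\in\frV\cap\tube{Y}$.

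\emph{Step 2: local sections.}
Let $Z\subset Y$ be the closure of the reduction of $\xi$.
Apply Lemma \ref{lem: alteration} to $Z$, and keep the notation of its proof.
Then $Q_0=\{m\mid|t^m(\xi)|=1\}$.
Choose a finite extension of the completed residue field $\cH(\xi)$ whose residue field contains $k(\widetilde Z)$ over $k(Z)$.
By \cite[Theorem 3.4.1]{Bk} it is $\cH(\xi')$ for a finite \'etale map $\varpi\colon\frV'\to\frV$ with $\varpi^{-1}(\xi)=\{\xi'\}$.
By shrinking $\frV$ we can make $\frV'$ an arbitrarily small neighborhood of $\xi'$.

Fix $\lambda$.
Let $\cT'_\lambda$ be the product of $\cT_\lambda$ with the formal completion at $1$ of the torus $\Spec W[Q_0^\gp]$, whose characters we denote by $u^m$.
This is a smooth widening of $T_\lambda$.
The formula
\[\psi_\lambda^*(t^m)=u^{rm}\,\beta(rm)\,x^{v(rm)}\,x_\partial^{c\,h(\bar m)}\,\tau^{\bar m}\]
defines a morphism of the ambient schemes, which induces a morphism of widenings over $f_\lambda$.
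By assumption $f_\lambda^*\sE$ has a subobject with the prescribed fibers.
By Corollary \ref{cor: faithful}, its restriction to each point $s$ is the pull-back of the subobject at $f_\lambda(s)$ used in Step 1.
So its realization is a subbundle of $\psi_\lambda^*\cE$ on $\cT'_{\lambda,\bbQ}$ whose fibers are given by $\gamma$.

The ring $\cO_{\frV',\xi'}$ is henselian, and its residue field is a henselian valued field which is dense in $\cH(\xi')$ \cite[Theorems 2.1.5 and 2.3.3]{Bk}.
As $A_\lambda$ is smooth, the map $A_\lambda\to k(\widetilde Z)\to\widetilde{\cH(\xi')}$ lifts to a $W$-algebra map $A_\lambda\to\cO_{\frV',\xi'}$ whose values have absolute value at most $1$ at $\xi'$.
After shrinking we obtain $\rho_\lambda\colon\frV'\to(\Spec A_{\lambda,L})^{\mathrm{an}}$, with $|\rho_\lambda^*x_i(\xi')|=1$ for $i\leq a$.
Extend $\rho_\lambda$ to a map $j_\lambda$ into the source of $\psi_\lambda$ by
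\[j_\lambda^*(u^m)=\frac{t^m}{\rho_\lambda^*(\beta(m)x^{v(m)})}\quad(m\in Q_0^\gp),\qquad
j_\lambda^*(\tau^{\bar m})=\frac{t^{m-rm}}{\rho_\lambda^*(x_\partial)^{c\,h(\bar m)}}\quad(m\in Q).\]
Then $\psi_\lambda j_\lambda=\varpi$.
At $\xi'$ we have $|j_\lambda^*u^m-1|<1$, and $|j_\lambda^*\tau^{\bar m}|<1$ for $\bar m\neq0$.
We may assume that these inequalities hold on $\frV'$.
Then $j_\lambda$ maps the analytic domain $\frW_\lambda=\rho_\lambda^{-1}(\frS_\lambda)$, which contains $\xi'$, into $\cT'_{\lambda,\bbQ}$.
The subbundle on $\cT'_{\lambda,\bbQ}$ is overconvergent, so it is defined on a neighborhood of $j_\lambda(\xi')$.
Shrinking again and pulling it back, we get a subbundle $\cG_\lambda\subset\varpi^*\cE$ on $\frV'$ whose fibers at the rigid points of $\frW_\lambda$ are given by $\gamma$.

Apply $(*)$ to an affinoid neighborhood of $\xi'$ in $\bigcap_\lambda\frW_\lambda$.
After shrinking, all $\cG_\lambda$ are equal to one subbundle $\cG'$.

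\emph{Step 3: the domains $\frW_\lambda$ cover.}
We claim that, after shrinking, every rigid point of $\varpi^{-1}(\tube{Y})$ lies in some $\frW_\lambda$.
Choose finitely many generators $a_{\lambda,i}$ of each $W$-algebra $A_\lambda$, so that $\frW_\lambda$ is defined by $|\rho_\lambda^*a_{\lambda,i}|\leq1$.
In the adic spectrum of an affinoid neighborhood of $\xi'$, consider the set $\Sigma$ of points where $|t^m|\leq1$ for the generators $m$ of $Q$, and where for each $\lambda$ some $|\rho_\lambda^*a_{\lambda,i}|>1$.
It is constructible.

If the claim fails, $\Sigma$ meets every rational domain which is a Berkovich neighborhood of $\xi'$.
By compactness of the constructible topology, some point of $\Sigma$ lies in all of them.
Its rank one generization is $\xi'$, so it corresponds to a valuation ring $R$ of $\widetilde{\cH(\xi')}$.
By the definition of $\Sigma$, the ring $R$ contains $\cO(Z)$ but none of the rings $\cO(S_\lambda)$.
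This contradicts the valuative criterion for the proper map $\widetilde Z\to Z$.

\emph{Step 4: descent to $\frV$.}
Shrink $\frV$ so that $\cE$ is free and, after reordering a basis, $\cG'$ is the graph of a matrix $g$ of functions on $\frV'$.
Let $z\in\frV\cap\tube{Y}$ be a rigid point.
By Step 3, at every point above $z$ the value of $g$ is the matrix whose graph is $\gamma(z)$.
Hence the graph of $(\deg\varpi)^{-1}\mathrm{Tr}_\varpi(g)$ is the subbundle required in Step 1.

\emph{Step 5: non-saturated monoids.}
For general $Q$, the case already proved gives a subbundle $\cG^\sat\subset\nu^*\cE$ on $\tube{Y^\sat}$, stable under $\nabla$ and $\Phi$.
Consider the coherent sheaf
\[\cG=\Ker\bigl(\cE\to\nu_*(\nu^*\cE/\cG^\sat)\bigr).\]
Call a rigid point $z\in\tube{Y}$ \emph{good} if some direct summand of $\widehat\cE_z$ induces $\cG^\sat$ at all points above $z$.
As $\cO\to\nu_*\cO$ is injective, such a summand equals $\widehat\cG_z$.
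So the good points form the Zariski open set where $\cG$ is a subbundle with $\nu^*\cG=\cG^\sat$.
We must show that all rigid points are good.

If $\phi(z)$ is good, then so is $z$, because $\cG^\sat=\Phi(\phi^*\cG^\sat)$.
For $z\in\tube{y}$ the points $\phi^n(z)$ tend to $[y]$.
It is therefore enough to treat $z=[y]$.
Let $z'$ lie above $[y]$.
Its coordinates are zero or roots of unity, so $\phi^n(z')$ is a Teichm\"uller point above $[y]$ for large $n$.
At that point the fiber of $\cG^\sat$ is spanned by $H_y$; in particular $H_y$ is stable under $\varphi$.
Applying $\Phi^n$ gives $\cG^\sat(z')=H_y\otimes L(z')$.
Lift $H_y$ to $\widehat\cE_z$ by Lemma \ref{lem: formal}.
By the same lemma, applied to $\nu^*\cE$ and $\cG^\sat$ at $z'$, this lift generates the completion of $\cG^\sat$ at $z'$.
So $z$ is good.
\end{proof}

%%%%%%%%%%%%%%%%%
\section{Mixed $F$-isocrystals}\label{sec: mixed}
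%%%%%%%%%%%%%%%%%

In this section we prove Theorem \ref{thm: A} and its variant with a horizontal divisor.

The \emph{eigenvalues} of a $\varphi$-module over $L_y$ are those of the linear map $\varphi^{[k_y:\bbF_p]}$.
The module is \emph{mixed} if they are Weil numbers of integral weights relative to $k_y$, and \emph{pure of weight $n$} if all these weights are $n$.
These notions are insensitive to finite extension of $k_y$.
A mixed module has a weight filtration $W_\bullet$ by sums of generalized eigenspaces.
An operator $N$ with $N\varphi=p\varphi N$ lowers weights by $2$.

\begin{definition}\label{def: mixed}
An $F$-isocrystal on $Y$ is \emph{pure of weight $n$} if all its fibers are.
It is \emph{mixed} if it has a finite increasing filtration $W_\bullet$ by sub-$F$-isocrystals with $\Gr_n^W$ pure of weight $n$.
\end{definition}

Such a filtration is unique by Corollary \ref{cor: faithful}.
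On a smooth affine scheme with trivial log structure, our $F$-isocrystals are overconvergent $F$-isocrystals in Berthelot's sense, with the same subobjects \cite[\S2.5]{Be}.
We use the following known results about the latter, with coefficients in $\overline\bbQ_p$.
The letter $\iota$ denotes an embedding $\overline\bbQ_p\to\bbC$.

\begin{theorem}\label{thm: known}
Let $S$ be a smooth connected variety over $k$.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.3 and Lemma 2.4]{Ke2}; see also \cite{Ab,AE}.)}
Every irreducible overconvergent $F$-isocrystal on $S$ is the tensor product of a constant object of rank one and an object which is $\iota$-pure of weight $0$ for all $\iota$.
\item \textup{(\cite{AC}; see \cite[\S10]{Ke3}.)}
Every overconvergent $F$-isocrystal on $S$ has a unique increasing filtration whose graded pieces are $\iota$-pure of increasing weights.
\item \textup{(\cite[Theorem 10.8]{Cr}.)}
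Let $S=C\setminus\{c\}$ for a smooth curve $C$, and let $H$ be $\iota$-pure of weight $w$ and unipotent over the Robba ring at $c$.
Then the $i$-th graded piece of the monodromy filtration on the $(\varphi,N)$-module of $H$ at $c$ is $\iota$-pure of weight $w+i$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop: standard weights}
Let $\sE$ be an $F$-isocrystal on a standard log scheme $T$, and assume that one of its fibers is mixed.
\begin{enumerate}
\item All fibers of $\sE$ are mixed.
\item $\sE$ has a finite increasing filtration $W_\bullet$ by sub-$F$-isocrystals such that $\Gr_w^W\sE$ is pure of weight $w$ on $T^\circ$.
\item At any point $s$ of $T$, the multiset of weights of $\eta_s(\Gr^W_w\sE)$ is symmetric about $w$.
If the residues of $\Gr^W_w\sE$ at $[s]$ vanish, then all these weights equal $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E_0$ be as in Proposition \ref{prop: structure}; it has the same fibers as $\sE$.
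By Theorem \ref{thm: known}(1), the irreducible constituents of $E_0|_{S^\circ}\otimes\overline\bbQ_p$ are twists, by constants $\alpha_j\in\overline\bbQ_p^\times$, of objects pure of weight $0$.

Given $s$, choose a morphism $(C,c)\to(S,s)$ from a pointed smooth curve which maps $C\setminus\{c\}$ into $S^\circ$.
Give $C$ the log structure defined by $c$, and pull back $E_0$.
By Proposition \ref{prop: structure} for the point $c$, the result is unipotent over the Robba ring at $c$.
Its $(\varphi,N)$-module is $\eta_s(\sE)\otimes L_c$, where $N$ is one of the residues at $[s]$.
The functor to $(\varphi,N)$-modules is exact on unipotent objects, so we may apply Theorem \ref{thm: known}(3) to each constituent and each $\iota$.
It follows that every eigenvalue of $\eta_s(\sE)$ is a Weil number times some $\alpha_j^{[k_s:k]}$, and that every $j$ occurs.
Thus $\eta_s(\sE)$ is mixed if and only if all $\alpha_j$ are Weil numbers.
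This condition does not depend on $s$, which proves (1).

By (1), the filtration of $E_0|_{S^\circ}\otimes\overline\bbQ_p$ in Theorem \ref{thm: known}(2) does not depend on $\iota$.
By uniqueness it descends to $E_0|_{S^\circ}$.
It is stable under the horizontal map $N$ of Proposition \ref{prop: structure}, because this is so on fibers.
Now (2) follows from Propositions \ref{prop: structure} and \ref{prop: extension}.

For (3), apply the argument with the curve $C$ to $\Gr_w^W\sE$.
The $i$-th and $(-i)$-th graded pieces of a monodromy filtration have the same dimension, and only $i=0$ occurs if $N=0$.
\end{proof}

\begin{theorem}\label{thm: main}
Let $Y$ be a connected log scheme, and let $\sE$ be an $F$-isocrystal on $Y$ with one mixed fiber.
Then all fibers of $\sE$ are mixed, and the following are equivalent:
\begin{enumerate}
\item[(a)] $\sE$ is mixed.
\item[(b)] The multiset of weights of $\eta_y(\sE)$ does not depend on $y$.
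\item[(c)] The isocrystal underlying $\sE$ is relatively unipotent.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Proposition \ref{prop: standard weights}(1) and Corollary \ref{cor: chain}.

(a)$\Rightarrow$(c).
On a pure fiber $N$ vanishes, as it lowers weights.
So a pure $F$-isocrystal is residue-free by Corollary \ref{cor: faithful}(1).

(c)$\Rightarrow$(b).
By Proposition \ref{prop: abelian} there is a largest residue-free subisocrystal $\sE'$ of $\sE$, and it is non-zero if $\sE$ is.
Since $\Phi(\sigma^*\sE')$ is residue-free of the same rank, it equals $\sE'$.
By induction on the rank we may thus assume that $\sE$ is residue-free.
Let $f\colon T\to Y$ be a morphism from a standard log scheme.
The graded pieces of the filtration of $f^*\sE$ in Proposition \ref{prop: standard weights}(2) are residue-free, so by (3) they are pure on all of $T$.
Hence the weights are constant on the image of $f$, and Corollary \ref{cor: chain} applies.

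(b)$\Rightarrow$(a).
Let $f\colon T\to Y$ and $W_\bullet f^*\sE$ be as above, and let $r_w$ be the rank of $\Gr^W_wf^*\sE$.
By symmetry, the sum of the squares of the weights of $\eta_s(\Gr^W_wf^*\sE)$ is at least $r_ww^2$, with equality only if this fiber is pure of weight $w$.
By (b), the total over all $w$ is the same as at a point of $T^\circ$, namely $\sum_wr_ww^2$.
So equality holds for all $w$ and $s$, and therefore
\[\eta_s(W_nf^*\sE)=W_n\eta_{f(s)}(\sE)\otimes L_s.\]
Theorem \ref{thm: gluing} now provides sub-$F$-isocrystals $W_n\sE$ with fibers $W_n\eta_y(\sE)$.
They are nested by Corollary \ref{cor: faithful}(2), and they form a weight filtration.
\end{proof}

Let now $Y$ be strictly semistable \cite[Definition 3.1]{Ya} with horizontal divisor $D$.
Put $U=Y\setminus D$, and let $Y^{\mathrm{sm}}$ be the smooth locus of $U$.
We say that an $F$-isocrystal on $Y$ is \emph{mixed away from $D$} if it has a finite increasing filtration by sub-$F$-isocrystals on $Y$ whose $n$-th graded piece is pure of weight $n$ on $Y^{\mathrm{sm}}$.
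This is \cite[Definition 6.3]{Ya} with unipotence omitted.

\begin{theorem}\label{thm: semistable}
Let $Y$ be connected and strictly semistable, and let $y$ be any point of $Y$.
An $F$-isocrystal $\sE$ on $Y$ is mixed away from $D$ if and only if $\sE|_U$ is mixed.
This happens if and only if $\eta_y(\sE)$ is mixed and $\sE|_U$ is relatively unipotent.
\end{theorem}

\begin{proof}
Let $Y_i$ be the irreducible components of $Y$, with the induced log structures.
Each $Y_i$ is covered by standard log schemes $T$ with $P=\bbN$ and $T^\circ=T\cap Y^{\mathrm{sm}}$.
Every connected component of $Y_i\cap Y_j$ meets $U$.
In particular $U$ is connected, and the second equivalence follows from Theorem \ref{thm: main} for $Y$ and $U$.

Suppose that $\sE$ is pure of weight $w$ on $Y^{\mathrm{sm}}$.
On each $T$ as above, the operator $N$ of Proposition \ref{prop: structure} vanishes on the fibers over $T^\circ$, so it vanishes identically.
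For a point $s$ of $U$, the operators $N$ of the components through $s$ span the residues at $[s]$.
So $\eta_s(\sE)$ is pure of weight $w$ by Proposition \ref{prop: standard weights}(3).
Hence an object which is mixed away from $D$ is mixed on $U$.

For the converse it suffices to extend a sub-$F$-isocrystal $\sG$ of $\sE|_U$ to $Y$; inclusions are preserved by Corollary \ref{cor: faithful}(2).
By Proposition \ref{prop: extension} and the same corollary, $\sG|_{Y_i\cap U}$ extends uniquely to a sub-$F$-isocrystal $\sG_i$ of $\sE|_{Y_i}$, and $\sG_i$ and $\sG_j$ agree on $Y_i\cap Y_j$.
Thus $H_s=\eta_s(\sG_i)$ for $s\in Y_i$ is well defined.
A morphism from a standard log scheme to $Y$ factors through some $Y_i$, so Theorem \ref{thm: gluing} applies.
\end{proof}

Let $Y$ be connected and $y\in Y(k)$.
By Proposition \ref{prop: abelian} and Corollary \ref{cor: faithful}, the relatively unipotent isocrystals form a tannakian category over $L$, neutralized by $\eta_y$.
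Let $\pi_1^\ru(Y,y)$ be its group.
In the semistable case, let $\pi_1^\ru(Y,D,y)$ be the group of the category of objects of $\Isoc^\dagger(Y)^\nr$ which are relatively unipotent on $U$.
If $G$ is either group, the functor $\sigma^*$ induces a homomorphism $G\to G\otimes_{L,\sigma}L$.
Through it, $G$ acts on $M\otimes_{L,\sigma}L$ for each representation $M$.
Let $\Rep^\mix_L(\varphi,G)$ be the category of finite-dimensional representations $M$ with a mixed $\varphi$-module structure whose linearization $M\otimes_{L,\sigma}L\to M$ is $G$-equivariant.

\begin{corollary}\label{cor: equivalence}
The functor $\eta_y$ is an equivalence from the category $F\Isoc^\dagger(Y)^\mix$ of mixed $F$-isocrystals to $\Rep_L^\mix(\varphi,\pi_1^\ru(Y,y))$.
For strictly semistable $Y$, it is an equivalence from the category of $F$-isocrystals mixed away from $D$ to $\Rep_L^\mix(\varphi,\pi_1^\ru(Y,D,y))$.
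Both categories are closed under extensions in $F\Isoc^\dagger(Y)$.
\end{corollary}

\begin{proof}
By tannakian duality, Frobenius structures on an isocrystal with fiber $M$ correspond to equivariant isomorphisms $M\otimes_{L,\sigma}L\to M$.
Now apply Theorems \ref{thm: main} and \ref{thm: semistable}.
Relative unipotence and mixedness of a fiber are both stable under extensions.
\end{proof}

\begin{remark}\label{rem: Legendre}
Relative unipotence is not automatic.
Let $p$ be odd, and let $C=\bbA^1\setminus\{1\}$ with the log structure at $0$.
The Legendre family gives an $F$-isocrystal $\sH$ on $C$, which is pure of weight $1$ outside $0$ and has weights $0,2$ at $0$.
Let $Y\subset C\times C$ be the strictly semistable curve $t_1t_2=0$.
Then $\pr_1^*\sH$ has weights $1,1$ at the smooth points of one component and $0,2$ on the other.
So it has a pure fiber but no weight filtration.
The object $\pr_1^*\sH\oplus\pr_2^*\sH$ has weights $0,1,1,2$ on all of $Y^{\mathrm{sm}}$ and $0,0,2,2$ at the node.
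Hence condition (b) of Theorem \ref{thm: main} cannot be tested on the smooth locus alone.
\end{remark}

%%%%%%%%%%%%%%%%%
\part{Theory in mixed characteristic: admissible syntomic coefficients}\label{part: 2}
%%%%%%%%%%%%%%%%%

In this part $K$ is a complete discretely valued field of characteristic zero, with ring of integers $V$, ramification index $e$, and residue field $k$ algebraic over $\bbF_p$.
We fix a uniformizer $\pi$ and a branch $\log$, and omit them from the notation.
Let $\cX$ be the weak completion of a proper strictly semistable log scheme over $V$, whose generic fiber $X$ is geometrically connected of dimension $d$.
Let $D\subset X$ be the horizontal divisor, $X^\circ=X\setminus D$, and $\omega^i=\Omega_X^i(\log D)$.
By GAGA we identify coherent sheaves on $\cX_\bbQ$ and on $X$.

%%%%%%%%%%%%%%%%%
\section{Syntomic coefficients and their fibers}\label{sec: syn}
%%%%%%%%%%%%%%%%%

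In this section we collect what we need from \cite{Ya}, and prove the criterion at one fiber.

A \emph{syntomic coefficient} $\frE=(\sE,\Phi,F^\bullet)$ consists of a unipotent $F$-isocrystal on the special fiber and a finite filtration of its de Rham realization $E=\sE_\dR$ by coherent subsheaves, subject to Griffiths transversality.
A sequence of syntomic coefficients is exact if it is exact on each $F^j$.
The Hyodo--Kato map
\[R\Gamma_\HK(\cX,\sE)\otimes_LK\to R\Gamma(X,E\otimes\omega^\bullet)\]
is a functorial quasi-isomorphism \cite[Propositions 8.6 and 8.8]{Ya}.
It yields filtered $(\varphi,N)$-modules $H^n_\pH(\frE)$, and $H^0_\pH(\frE)\neq0$ if $\frE\neq0$.
One calls $\frE$ \emph{admissible} if these modules are admissible and the maps $\bbH^n(X,F^j(E\otimes\omega^\bullet))\to H^n_\dR(E)$ are injective.

Admissible filtered $(\varphi,N)$-modules form a tannakian category $\MF_K^\ad(\varphi,N)$ in which all morphisms are strict.
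Admissibility is preserved by extensions and by finite extension of $K$; see \cite{CF} and \cite[\S9]{Ya}.

For a filtered $(\varphi,N)$-module $M$, let $\ul M$ be the pseudo-constant coefficient $M(\pi,\log)^a_\pi$ of \cite[Definition 9.9]{Ya}.
Its de Rham realization is a trivial connection with a constant filtration.
Let $\Syn^\ext(\cX)$ be the category of iterated extensions of objects $\ul M$ with $M$ admissible.
Its objects are admissible \cite[Corollary 10.10]{Ya}, and it is stable under tensor products and duals.

A closed point $x\in X^\circ$ with residue field $K'$ extends to a log morphism to $\cX$ from the integers of $K'$.
Pulling back and taking $H^0_\pH$ gives the \emph{fiber} $\frE_x$, a filtered $(\varphi,N)$-module over $K'$.
The fiber of $\ul M$ is the base change of $M$ \cite[Proposition 9.10 and Corollary 10.11]{Ya}.
Since $(\sE,\Phi)$ is an iterated extension of constant $F$-isocrystals \cite[Proposition 3.16]{Ya}, the Newton number $t_N(\frE):=t_N(\frE_x)$ does not depend on $x$.
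The \emph{generic Hodge number} is $t_H(\frE)=\sum_jj\cdot\rk\Gr_F^jE$.

\begin{lemma}\label{lem: counit}
\leavevmode
\begin{enumerate}
\item For every $M$ and $\frE$ there is a natural isomorphism $M\otimes H^n_\pH(\frE)\cong H^n_\pH(\ul M\otimes\frE)$.
\item Let $\sE$ be a unipotent $F$-isocrystal, and let $M=H^0_\HK(\cX,\sE)$, with any finite filtration on $M_K=H^0_\dR(E)$.
There is an injective morphism of $F$-isocrystals $\ul M\to\sE$ whose de Rham realization maps $F^j\ul M_\dR$ onto $F^jM_K\otimes\cO_X\subset E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is the computation of \cite[Proposition 4.13 and Lemma 10.8]{Ya}, which works for any $\frE$.
The connection of $\ul M$ is $d+eN\,d\log s$, and in the Kim--Hain complex $du^{[i]}=-u^{[i-1]}d\log s$.
So
\[m\otimes\alpha\longmapsto\sum_i(eN)^im\otimes u^{[i]}\alpha\]
is an isomorphism of Kim--Hain complexes.
It commutes with $\varphi$ and the normalized monodromy.
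The Hyodo--Kato map turns it into $\exp(-\log\pi\cdot eN)\otimes1$, which is the twist used to define the filtration of $\ul M$.

(2) By (1), the identity of $M$ gives a class in $H^0_\HK(\cX,\ul M^\vee\otimes\sE)$ which is killed by $N$ and fixed by $\varphi$.
By \cite[Propositions 4.6 and 4.9]{Ya} this class is a morphism of $F$-isocrystals.
It induces the identity of $M=H^0_\pH(\ul M)$ on $H^0$.
So its de Rham realization is the canonical injection $H^0_\dR(E)\otimes\cO_X\to E$.
\end{proof}

A vector bundle on $X$ is \emph{unipotent} if it is an iterated extension of $\cO_X$; the bundle $E$ is an example.
As $H^0(X,\cO_X)=K$, kernels and cokernels of maps between unipotent bundles are unipotent, and a unipotent subbundle of a trivial bundle is constant.

\begin{remark}
If $X$ is projective, a subbundle $G$ of a unipotent bundle $E$ is unipotent if and only if it has degree zero for a fixed polarization.
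We show this for saturated subsheaves, by induction on $\rk E$.
Choose a subbundle $\cO_X\subset E$ with unipotent quotient $E'$, and let $\deg G=0$.
If $G\cap\cO_X\neq0$, then $\cO_X\subset G$ and we pass to $G/\cO_X\subset E'$.
Otherwise $G$ embeds in $E'$.
Its saturation there has degree at most zero, so it agrees with the reflexive sheaf $G$ in codimension one, and hence equals $G$.
\end{remark}

\begin{proposition}\label{prop: one fiber}
If all $F^jE$ are unipotent and $\frE_x$ is admissible for one closed point $x\in X^\circ$, then $\frE\in\Syn^\ext(\cX)$.
\end{proposition}

\begin{proof}
Let $M_0=H^0_\pH(\frE)$.
The sheaf $F^jE\cap(H^0_\dR(E)\otimes\cO_X)$ is a unipotent subbundle of a trivial bundle, so it equals $F^jM_{0,K}\otimes\cO_X$.
Hence the morphism $\ul{M_0}\to\frE$ of Lemma \ref{lem: counit} is strict, and the steps of the Hodge filtration of the quotient are again unipotent.
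Iterating, we get a finite filtration $0=\frE_{-1}\subset\frE_0\subset\cdots$ of $\frE$ with
\[\frE_i/\frE_{i-1}=\ul{M_i},\qquad M_i=H^0_\pH(\frE/\frE_{i-1}).\]

Let $H$ be $H^1_\pH$ of the trivial coefficient; it is admissible.
Since $H^0_\pH(\frE_{i+1}/\frE_{i-1})=M_i$, the connecting morphism $M_{i+1}\to M_i\otimes H$ is injective.
After base change to the residue field of $x$, we thus have injective morphisms of filtered $(\varphi,N)$-modules
\[M_i\longrightarrow M_0\otimes H^{\otimes i}\longrightarrow\frE_x\otimes H^{\otimes i}.\]
The target is admissible.
So $t_H(M')\leq t_N(M')$ for every subobject $M'$ of $M_i$.
On the other hand
\[\sum_i\bigl(t_H(M_i)-t_N(M_i)\bigr)=t_H(\frE_x)-t_N(\frE_x)=0.\]
Hence $t_H(M_i)=t_N(M_i)$ for all $i$, and all $M_i$ are admissible.
\end{proof}

%%%%%%%%%%%%%%%%%
\section{Admissibility}\label{sec: adm}
%%%%%%%%%%%%%%%%%

In this section we show that the Hodge filtration of an admissible coefficient contains a second filtration which defines an object of $\Syn^\ext(\cX)$.
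We then compare the two.

Let $\frG\to\frE$ be a morphism of syntomic coefficients such that $\sG\to\sE$ is injective.
We do not assume that it is strict.
With $G=\sG_\dR$, consider the complexes
\[C^j=\bigl[F^jE/F^jG\to(F^{j-1}E/F^{j-1}G)\otimes\omega^1\to\cdots\bigr].\]
For $j\ll0$ this is the de Rham complex of $E/G$.

\begin{lemma}\label{lem: cone}
If $\frG$ and $\frE$ are admissible, then the maps $\bbH^n(X,C^j)\to H^n_\dR(E/G)$ are injective.
Their images define a filtration for which $H^n_\HK(\cX,\sE/\sG)$ is admissible.
\end{lemma}

\begin{proof}
The maps $g^n\colon H^n_\pH(\frG)\to H^n_\pH(\frE)$ are morphisms of admissible modules.
So they are strict, with admissible kernels and cokernels.
The long exact sequence of hypercohomology therefore gives
\[0\to F^j(\Coker g^n)_K\to\bbH^n(X,C^j)\to F^j(\Ker g^{n+1})_K\to0.\]
Comparison with the case $j\ll0$ shows the injectivity.
It also exhibits $H^n_\HK(\cX,\sE/\sG)$ as an extension of $\Ker g^{n+1}$ by $\Coker g^n$ in filtered $(\varphi,N)$-modules.
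\end{proof}

\begin{proposition}\label{prop: core}
Let $\frE=(\sE,\Phi,F^\bullet)$ be admissible.
There is a Hodge filtration $F_0^\bullet\subset F^\bullet$ such that $(\sE,\Phi,F_0^\bullet)\in\Syn^\ext(\cX)$.
The sheaves $Q^j=F^jE/F_0^jE$ satisfy
\begin{equation}\label{eq: acyclic}
R\Gamma\bigl(X,[Q^j\to Q^{j-1}\otimes\omega^1\to\cdots\to Q^{j-d}\otimes\omega^d]\bigr)=0\qquad\text{for all }j.
\end{equation}
\end{proposition}

\begin{proof}
Among the morphisms $\frG\to\frE$ with $\frG\in\Syn^\ext(\cX)$ and $\sG\to\sE$ injective, choose one for which $\sG$ has maximal rank.
If $\sG=\sE$, we take for $F_0^\bullet$ the filtration of $\frG$, and \eqref{eq: acyclic} follows from Lemma \ref{lem: cone}.

Suppose that $\sG\neq\sE$.
Then $M=H^0_\HK(\cX,\sE/\sG)$ is non-zero, and it is admissible for the filtration $F^jM_K=\bbH^0(X,C^j)$.
Embed $\ul M$ in $\sE/\sG$ by Lemma \ref{lem: counit}(2).
Let $\sG'\subset\sE$ be its inverse image and $G'=\sG'_\dR$.
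The elements of $\bbH^0(X,C^j)$ are global sections of $F^jE/F^jG$.
Let $F^jG'\subset F^jE$ be the inverse image of the subsheaf which they generate.
These sheaves form a finite descending filtration of $G'$.

The composite $F^jM_K\otimes\cO_X\to F^jE/F^jG\to E/G$ is injective.
So we have exact sequences
\[0\to F^jG\to F^jG'\to F^jM_K\otimes\cO_X\to0.\]
If a local section $a$ of $F^jE$ lifts an element of $\bbH^0(X,C^j)$, then $\nabla a\in F^{j-1}G\otimes\omega^1$.
By the Leibniz rule, $F^\bullet G'$ satisfies Griffiths transversality.
Thus $\frG'=(\sG',\Phi,F^\bullet)$ is an extension of $\ul M$ by $\frG$, and it maps to $\frE$.
This contradicts maximality.
\end{proof}

\begin{theorem}\label{thm: adm}
For a syntomic coefficient $\frE$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\frE\in\Syn^\ext(\cX)$.
\item[(b)] All $F^jE$ are unipotent, and $\frE_x$ is admissible for one \textup{(}equivalently, every\textup{)} closed point $x\in X^\circ$.
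\item[(c)] $\frE$ is admissible and $t_H(\frE)=t_N(\frE)$.
\item[(d)] $\frE$ and $\frE^\vee$ are admissible.
\end{enumerate}
If $D=\emptyset$ or $\chi(X^\circ)\neq0$, then they are equivalent to the admissibility of $\frE$.
\end{theorem}

\begin{proof}
Condition (a) implies all the others, and (b) implies (a) by Proposition \ref{prop: one fiber}.
Let $\frE$ be admissible, and take $F_0^\bullet$ and $Q^j$ as in Proposition \ref{prop: core}.
Each $Q^j$ is a subsheaf of the unipotent bundle $E/F_0^jE$, so it is torsion-free.
With $Q=\bigoplus_jQ^j$, we have
\[t_H(\frE)-t_N(\frE)=\rk Q\geq0.\]
If $\rk Q=0$, then $F^\bullet=F_0^\bullet$ and (a) holds.
So (c) implies (a).
The left hand side changes sign under duality, so (d) implies (c).

Suppose that $\chi(X^\circ)\neq0$.
The class $\sum_i(-1)^i\mathrm{ch}(\omega^i)$ is concentrated in codimension $d$.
Summing the Euler characteristics in \eqref{eq: acyclic} over $j$ and using Riemann--Roch, we get
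\[0=\sum_i(-1)^i\chi(X,Q\otimes\omega^i)=\rk Q\cdot\sum_i(-1)^i\chi(X,\omega^i)=\rk Q\cdot\chi(X^\circ).\]
Hence $\rk Q=0$.

Finally, suppose that $D=\emptyset$ and $Q\neq0$.
Let $j$ be maximal with $Q^j\neq0$.
Then \eqref{eq: acyclic} for $j+d$ says that $R\Gamma(X,Q^j\otimes\Omega^d_X)=0$.
By Serre duality $\Hom(Q^j,\cO_X)=0$.
But a non-zero subsheaf of a unipotent bundle maps non-trivially to one of its graded pieces $\cO_X$.
This is a contradiction.
\end{proof}

\begin{remark}\label{rem: sharp}
The following examples show the limits of the theorem.
\begin{enumerate}
\item Let $X=\bbP^1$ and $D=\{0,\infty\}$, so that $\omega^1\cong\cO_X$.
On the trivial $F$-isocrystal of rank two, let $F^0=\cO_X^2$, let $F^1\cong\cO_X(-1)$ be the tautological line, and let $F^2=0$.
As $\cO_X(-1)$ is acyclic, the filtered de Rham cohomology is the same as for $F^1=0$.
So this coefficient is admissible, although $t_H=1$ and $t_N=0$.
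Thus the numerical condition in (c) cannot be omitted in general.
\item Let $X=\bbP^1$ and $D=\emptyset$.
Put the same filtration on the constant $F$-isocrystal of rank two and slope $1/2$, as in the Gross--Hopkins period map.
All fibers are admissible, but $H^0_\pH$ has $t_H=0$ and $t_N=1$.
Thus the condition on $F^jE$ in (b) is needed.
\item Let $\cX$ be an elliptic curve with good reduction and with a geometrically connected \'etale double cover.
The anti-invariant part of the direct image is a non-unipotent $F$-isocrystal of rank one, whose Hodge, de Rham and Hyodo--Kato cohomology vanish.
Take two copies, with filtrations jumping at $1$ and $-1$.
Their sum satisfies (c) and (d), but has no admissible fiber.
\end{enumerate}
\end{remark}

%%%%%%%%%%%%%%%%%
\section{Tannakian fundamental group}\label{sec: pi1}
%%%%%%%%%%%%%%%%%

In this section we describe $\Syn^\ext(\cX)$ by one fiber.
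Let $x\in X^\circ(K)$.
Consider the tannakian fundamental group at $x$ of unipotent log connections on $(X,D)$.
Let $\frU$ be the completed enveloping algebra of its Lie algebra, and $\fra$ the augmentation ideal.
Unipotent log connections correspond to finite-dimensional left $\frU$-modules killed by a power of $\fra$.

\begin{theorem}\label{thm: HZ syn}
The category $\Syn^\ext(\cX)$ is tannakian over $\bbQ_p$, whether or not $X^\circ$ has a rational point.
For $x\in X^\circ(K)$, there is an inverse system of algebras $U_n$ in $\MF^\ad_K(\varphi,N)$ with $U_{n,K}=\frU/\fra^{n+1}$, such that $\frE\mapsto\frE_x$ is an equivalence from $\Syn^\ext(\cX)$ to the category of left modules in $\MF_K^\ad(\varphi,N)$ over some $U_n$.
\end{theorem}

\begin{proof}
Let $g\colon\frE\to\frE'$ be a morphism in $\Syn^\ext(\cX)$.
The sheaves $g(F^jE)\subset g(E)\cap F^jE'$ are unipotent bundles whose formation commutes with taking fibers.
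They agree at a closed point of $X^\circ$, since morphisms of admissible modules are strict.
So they are equal, and $g$ is strict.
Its kernel and cokernel satisfy Theorem \ref{thm: adm}(b).
Thus $\Syn^\ext(\cX)$ is a rigid abelian tensor category.
Taking a fiber is a faithful exact tensor functor to a tannakian category over $\bbQ_p$.
This proves the first assertion.

Following the method of \cite[1.13]{Vo}, we construct objects $\frP_n\in\Syn^\ext(\cX)$ and morphisms $e_n\colon L\to\frP_{n,x}$ whose de Rham realization is the module $\frU/\fra^{n+1}$ with its element $1$.
Let $\frP_0$ be the trivial coefficient.
Given $(\frP_n,e_n)$, put $M=H^1_\pH(\frP_n^\vee)^\vee$ and $\frH=\ul M\otimes\frP_n^\vee$.
By Lemma \ref{lem: counit} we have $H^0_\pH(\frH)=M$ and $H^1_\pH(\frH)=M\otimes M^\vee$.
By \cite[Propositions 10.13 and 10.14]{Ya}, $H^1_\syn(\cX,\frH)$ classifies extensions of $\frP_n$ by $\ul M$, and there is an exact sequence
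\[0\to\Ext^1(L,M)\to H^1_\syn(\cX,\frH)\to\End(M)\to\Ext^2(L,M)\to H^2_\syn(\cX,\frH),\]
where $\Ext$ and $\End$ are taken in $\MF^\ad_K(\varphi,N)$.
Restriction to $x$ followed by pull-back along $e_n$ is a retraction of $\Ext^i(L,M)\to H^i_\syn(\cX,\frH)$.
So there is a unique class which maps to $\mathrm{id}_M$ and is killed by the retraction.
Let $\frP_{n+1}$ be the corresponding extension; then $e_n$ lifts to a morphism $e_{n+1}$.
The de Rham realization of $\frP_{n+1}$ is the universal extension of $\frU/\fra^{n+1}$ by a trivial module, which is $\frU/\fra^{n+2}$.
Any lift of $1$ is a unit of this ring, so we may identify $e_{n+1}$ with $1$.

Let $\frE\in\Syn^\ext(\cX)$ have de Rham realization killed by $\fra^{n+1}$.
Evaluation at $e_n$ gives a bijective morphism
\[H^0_\pH(\sheafhom(\frP_n,\frE))\to\frE_x\]
of admissible modules, hence an isomorphism.
By Lemma \ref{lem: counit}(2) we obtain a morphism $\frP_n\otimes\ul{\frE_x}\to\frE$, whose fiber at $x$ is the action of $\frU/\fra^{n+1}$ on $E(x)$.
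For $\frE=\frP_n$, it makes $U_n:=\frP_{n,x}$ an algebra and $\frP_n$ a right $\ul{U_n}$-module.
For general $\frE$, it makes $\frE_x$ a left $U_n$-module.
The axioms can be checked on de Rham realizations.

Conversely, to a left $U_n$-module $M'$ we attach $\frP_n\otimes_{\ul{U_n}}\ul{M'}$, formed as a cokernel in the abelian category $\Syn^\ext(\cX)$.
The natural morphisms
\[M'\to(\frP_n\otimes_{\ul{U_n}}\ul{M'})_x,\qquad\frP_n\otimes_{\ul{U_n}}\ul{\frE_x}\to\frE\]
are isomorphisms on de Rham realizations.
As this realization is exact and faithful, they are isomorphisms.
\end{proof}

\end{document}
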